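# Exact and optimal spectral theorems for two-time Green's functions in nonextensive quantum statistical mechanics

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the problem, left open by Cavallo, Cosenza and De Cesare, of obtaining two-time correlation functions from the spectral density in Tsallis statistics without assuming $|(1-q)\beta(H-U)|\ll1$. For every $q>0$, the correlation function is an explicit series of spectral densities taken along the caloric curve. We then determine how accurately it follows from the spectral density and its first $k$ derivatives at one temperature. In equilibrium states with $q\to1^-$, an explicit formula has error $O((1-q)^{(k+1)/2})$, uniformly in the Hamiltonian, volume, temperature and time. No rule using the same data achieves a better order, and for $k=0$ we find the sharp constant. For every $q>1$, by contrast, the least worst-case error is exactly $1$ for commutators and $1/2$ for anticommutators, however many derivatives are used. For the high-density Bose gas at the Bogoliubov level, we obtain exact occupation numbers and volume-independent bounds that correct the published first-order results.

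## I. Introduction

The two-time Green's function (GF) technique [1] and the spectral density method [2] both rest on the spectral theorem, a form of the Kubo–Martin–Schwinger relation [3]. In a Gibbs state, the spectral intensity $J$ of a correlation function (CF) and the spectral density (SD) $\Lambda$ satisfy

$$
J(\omega)=\nu(\beta\omega)\Lambda(\omega),\qquad \nu(x)=\frac1{e^x+\eta}, \tag{1}
$$

where $\eta=-1$ for commutators and $\eta=+1$ for anticommutators. This relation closes the equations of motion and yields the thermodynamics without a partition function.

Several counterparts of Eq. (1) have been sought in Tsallis statistics [4]. Rajagopal, Mendes and Lenzi [5] wrote the CF and the SD as contour integrals of Gibbs quantities. These integrals are exact, but they require the extensive problem to be solved at complex temperatures.

Cavallo, Cosenza and De Cesare [6] built a direct formalism in the optimal Lagrange multiplier (OLM) representation [7]. To obtain the CFs of the physical operators, they replaced the exponential in Eq. (1) by a power law, under the condition $|(1-q)\beta(H-U)|\ll1$. They identified the removal of this condition as the main unsolved problem of the method. As an operator inequality, it fails for every unbounded Hamiltonian. Later work considered particle–hole symmetric deformations of $\nu$ [8], and derived power-law kernels for free fields by a factorization approximation [9]. To our knowledge, no error bound valid for general interacting systems has been given.

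Related ideas appear outside Tsallis statistics. Microcanonical fluctuation–dissipation relations connect ensembles of different energies [10], and finite-size corrections to Eq. (1) in isolated chaotic systems involve energy derivatives of spectral functions [11]. The energy shift used below is of the same kind.

This article first uses that shift to derive an exact spectral theorem. Its main result is then a hierarchy of formulas that use data at one temperature only, with system-independent error bounds and a proof of their optimality. The bounds come from the observation that, for $q<1$, minimality of the free energy alone forces $(1-q)\beta(H-U)$ to be of order $\sqrt{1-q}$ with high probability.

Section II collects the properties of OLM states that we need. Section III derives the spectral theorems, and Sec. IV proves optimality. Section V treats the Bose gas, and Sec. VI contains concluding remarks. Two appendixes supply elementary estimates.

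## II. Equilibrium states in nonextensive quantum statistical mechanics

### A. OLM representation

We set $k_B=\hbar=1$ and $T=1/\beta>0$. For $q>0$, $q\ne1$, write

$$
\epsilon=1-q,\quad p=\frac1\epsilon,\quad s=p-1,\qquad G(z)=(1+\epsilon z)^p,\quad g(z)=G'(z)=(1+\epsilon z)^s. \tag{2}
$$

The Hamiltonian has discrete levels $E_0\le E_1\le\cdots$, counted with multiplicity. In the grand-canonical ensemble, $H$ stands for $H-\mu N$. Our standing assumptions ensure that the traces exist.

- For $q<1$, we set $G=g=0$ where $1+\epsilon z\le0$, and assume $\mathrm{Tr}\,e^{-bH}<\infty$ for all $b>0$.
- For $q>1$, we require $1+\epsilon z>0$ on every level, and assume $\mathrm{Tr}(H-E_0+1)^p<\infty$.

With $z_n=\beta(U-E_n)$ and $f_n=1+\epsilon z_n$, an OLM state is defined by

$$
\langle X\rangle=\frac1Z\sum_n g(z_n)X_{nn},\qquad Z=\sum_n g(z_n),\qquad U=\langle H\rangle. \tag{3}
$$

The last condition is equivalent to $\langle f\rangle=1$, and also to $\sum_nG(z_n)=Z$. Its solutions are therefore the stationary points of

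$$
\Phi(u)=u-T\ln\mathrm{Tr}\,G(\beta(u-H)). \tag{4}
$$

At a solution, $\Phi$ equals the OLM free energy $U-T\ln Z$ [12].

For $q>1$, each term of the trace is strictly log-convex in $u$. Thus $\Phi$ is strictly concave. It tends to $-\infty$ at both ends of its domain, so there is exactly one solution.

For $q<1$, there can be several solutions. Here $\Phi$ tends to $+\infty$ at both ends, because the trace vanishes at the lower end and $G(z)\le\mathrm{const}\times e^{z/2}$. Its global minimum is therefore a solution.

Following the usual prescription [13], we call a solution of least free energy an *equilibrium state*. Related existence and stability questions are treated in Ref. [14].

### B. Caloric curve

Starting from an OLM state, replace every $z_n$ by $z_n+y$, and put

$$
Y(y)=\sum_nG(z_n+y),\qquad r(y)=\frac{Y'(y)}Z=\frac1Z\sum_ng(z_n+y). \tag{5}
$$

Let $\langle\cdot\rangle_y$ be the normalized average with weights $g(z_n+y)$, and let $U(y)=\langle H\rangle_y$. The mean of $f+\epsilon y$ in this state is $Y/Y'$. Dividing $f_n+\epsilon y$ by that mean shows that the shifted state is again an OLM state. Its temperature satisfies

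$$
T(y)=T\frac{Y(y)}{Y'(y)},\qquad T(y)+\epsilon U(y)=T+\epsilon U+\epsilon Ty. \tag{6}
$$

Hence $y$ parametrizes the caloric curve $(T(y),U(y))$, including any metastable or unstable branches. Integrating the first relation gives

$$
r(y)=\frac{T}{T(y)}\exp\int_0^y\frac{T\,dy'}{T(y')}. \tag{7}
$$

Thus $r$ is determined by the caloric curve, with no need for a partition function. For $q<1$, Eq. (7) holds until the cutoff removes the ground level, after which $r=0$.

### C. Consequences of equilibrium for $q<1$

In an equilibrium state with $q<1$, we have $\Phi(U+Ty)\ge\Phi(U)$. This means

$$
Y(y)\le Ze^y\quad\text{for all real }y. \tag{8}
$$

We draw three consequences, none of which depends on $H$.

(i) The weighted arithmetic–geometric mean inequality gives $(f/q)^q\le f+\epsilon$ for $f\ge0$. Equivalently, $g(z)\le q^sG(z+1)$. Equation (8) then yields

$$
r(y)\le K_qe^y,\qquad K_q=e\,q^{q/(1-q)}=1+\tfrac12\epsilon+O(\epsilon^2),\qquad K_q<e. \tag{9}
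$$

(ii) For $q>1/2$, the function $Y$ is twice continuously differentiable. The two sides of Eq. (8) agree to first order at $y=0$, so $Y''(0)=qZ\langle1/f\rangle\le Z$. It follows that

$$
\left\langle\frac{(q-f)^2}f\right\rangle=q^2\left\langle\frac1f\right\rangle-2q+1\le\epsilon.
$$

Together with the Cauchy–Schwarz inequality, this gives

$$
\langle1/f\rangle\le1/q,\qquad \langle|q/f-1|\rangle\le\sqrt{\epsilon/q}. \tag{10}
$$

(iii) The numbers $\rho_n=G(z_n)/Z$ are probabilities. For $a>0$, set $y=p(1-a)$ in Eq. (8) and keep only the levels with $f_n>0$:

$$
\sum_n\rho_n\left(1+\frac{1-a}{f_n}\right)_+^p\le e^{p(1-a)}.
$$

The bracket is at least $1/a$ when $f_n\le a\le1$, and also when $f_n\ge a\ge1$. The corresponding tail therefore has probability at most $e^{-pI(a)}$, where $I(a)=a-1-\ln a$. This Chernoff-type argument proves

$$
\sum_{n:\,pI(f_n)\ge t}\rho_n\le2e^{-t}\qquad(t\ge0). \tag{11}
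$$

Equation (11) takes the place of the smallness assumption of Ref. [6]. For an integer $l\ge1$ and either sign of $\epsilon$, define

$$
\delta=\sqrt{l|\epsilon|},\qquad \mu_l=\left\langle\left(\frac{|1-f|+\delta}f\right)^l\right\rangle.
$$

Appendix B deduces from Eq. (11) that every equilibrium state satisfies

$$
\mu_l\le19(4e\delta)^l\qquad\text{if }0<\epsilon\le\frac1{4l}. \tag{12}
$$

## III. Two-time $q$ correlation functions in terms of the $q$ spectral density

### A. Definitions and spectral decompositions

Let $A$ and $B$ be bounded operators, with $A(\tau)=e^{iH\tau}Ae^{-iH\tau}$. We describe the SD and the CF by the weights of their spectral lines:

$$
\langle A(\tau)B+\eta BA(\tau)\rangle_y=\sum_\omega\Lambda(\omega;y)e^{-i\omega\tau},\qquad
\langle BA(\tau)\rangle=\sum_\omega J(\omega)e^{-i\omega\tau}. \tag{13}
$$

The weights $\Lambda(\omega;y)$ are the residues of the two-time GF in the state $y$. We write $\Lambda(\omega)=\Lambda(\omega;0)$. The CF $\langle A(\tau)B\rangle$ has weights $\Lambda-\eta J$, so it suffices to find $J$.

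With $W=r\Lambda$, the spectral decompositions are

$$
\begin{aligned}
W(\omega;y)&=\frac1Z\sum_{E_m-E_n=\omega}\left[g(z_n+y)+\eta g(z_m+y)\right]A_{nm}B_{mn},\\
J(\omega)&=\frac1Z\sum_{E_m-E_n=\omega}g(z_m)A_{nm}B_{mn}.
\end{aligned}\tag{14}
$$

For $\eta=+1$, we have $J(0)=\Lambda(0)/2$. For $\eta=-1$, the line at $\omega=0$ is absent from the SD, as it is in Gibbs states. *For commutators, we omit this constant part of the CF throughout.*

By the Cauchy–Schwarz inequality, every row sum and column sum of $|A_{nm}B_{mn}|$ is at most $\|A\|\|B\|$. Hence, for $\phi_n\ge0$,

$$
\sum_{n,m}(\phi_n+\phi_m)|A_{nm}B_{mn}|\le2\|A\|\|B\|\sum_n\phi_n. \tag{15}
$$

### B. Exact spectral theorem

Consider one pair $(n,m)$ with $x=\beta|\omega|>0$. Let $z=\max(z_n,z_m)$, which belongs to the lower level, and put

$$
w(y)=g(z+y)+\eta g(z-x+y). \tag{16}
$$

Apart from the common factor $A_{nm}B_{mn}/Z$, the pair contributes as follows.

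- If $\omega>0$, it contributes $w(y)$ to $W$ and $g(z-x)$ to $J$.
- If $\omega<0$, it contributes $\eta w(y)$ to $W$ and $w(0)-\eta g(z-x)$ to $J$.

Cancellation of consecutive terms gives

$$
g(z-x)=\sum_{j=1}^N(-\eta)^{j-1}w(-jx)+(-\eta)^Ng(z-(N+1)x). \tag{17}
$$

The last term is bounded in modulus by $g(z)$ and tends to zero. By Eq. (15), dominated convergence applies to the sum over all pairs. Therefore, *for every $q>0$, $q\neq1$, every OLM state and every $\omega\ne0$,*

$$
J(\omega)=\eta\,\theta(-\omega)\Lambda(\omega)+\mathrm{sgn}(\omega)\sum_{j=1}^\infty(-\eta)^{j-1}\,r(-j\beta|\omega|)\,\Lambda(\omega;-j\beta|\omega|), \tag{18}
$$

*and the resulting series for the CF converges uniformly in time.* Here $\theta$ is the step function.

At $q=1$, the SD does not depend on $y$ and $r(y)=e^y$, so Eq. (18) sums to Eq. (1). For $q<1$, the series terminates at each frequency. In an equilibrium state with $q<1$, Eqs. (9), (15) and (17) show that truncation after $N$ terms has total absolute error at most

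$$
2K_q\|A\|\|B\|e^{-(N+1)\beta\omega_*} \tag{19}
$$

over the frequencies $|\omega|\ge\omega_*$.

### C. Spectral theorem at a single temperature

Equation (18) uses the SD along a stretch of the caloric curve. We now use only its derivatives at one point. For $k\ge0$, define

$$
J^{(k)}(\omega)=\sum_{j=0}^k\nu_j(\beta\omega)\,D^jW(\omega;y)\big|_{y=0},\qquad
D=\partial_y-1,\quad \nu_j(x)=\frac{x^j\nu^{(j)}(x)}{j!}. \tag{20}
$$

The first member, $J^{(0)}$, is the undeformed formula (1). Wherever $T'(0)\ne0$, Eq. (6) gives $T'(0)=\epsilon T/(1+\epsilon C)$, where $C=dU/dT$. Since $r'(0)=1-T'(0)/T$, the second member is

$$
J^{(1)}=\nu(\beta\omega)\Lambda+\frac{1-q}{1+(1-q)C}\,\beta\omega\,\nu'(\beta\omega)\left(T\frac{\partial\Lambda}{\partial T}-\Lambda\right). \tag{21}
$$

We shall bound

$$
\Delta_k=\sum_\omega|J(\omega)-J^{(k)}(\omega)|,
$$

which controls the error of the CF at all times. From now on, $l=k+1$.

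For $x>0$ and a function $S$ of class $C^l$ on $[-x,0]$, let

$$
R_k[S]=S(-x)-\sum_{j=0}^k\nu_j(x)\,D^j\left[S(y)+\eta S(y-x)\right]_{y=0}. \tag{22}
$$

A pair with $\omega>0$ contributes the error $R_k[g(z+\cdot)]$. Since $\nu(-x)=\eta-\nu(x)$, a pair with $\omega<0$ contributes $-\eta$ times the same expression. For $\eta=+1$, pairs with $\omega=0$ contribute no error.

On exponentials,

$$
R_k[e^{(1+\lambda)y}]=\left(1+\eta e^{-(1+\lambda)x}\right)\Big[\nu(x+\lambda x)-\sum_{j\le k}\nu_j(x)\lambda^j\Big].
$$

Comparing powers of $\lambda$ gives

$$
R_k[y^je^y]=0\quad(j\le k),\qquad R_k[y^le^y/l!]=(1+\eta e^{-x})\nu_l(x). \tag{23}
$$

Write $S=e^y\phi$ and expand $\phi$ about $0$ to order $k$, with integral remainder. By Eq. (23), the polynomial part drops out. Since $D^lS=e^y\phi^{(l)}$, the remainder gives

$$
\begin{aligned}
R_k[S]&=\int_0^x\kappa_k(t)\,(D^lS)(t-x)\,dt,\\
\kappa_k(t)&=-e^{-t}\left[\frac{(-t)^k}{k!}-\eta\sum_{j=0}^k\nu_j(x)\frac{(-t)^{k-j}}{(k-j)!}\right].
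\end{aligned}\tag{24}
$$

On the disk $|\lambda|\le1/2$, we have $|\nu(x+\lambda x)|\le(e^{x/2}-1)^{-1}\le2/x$. Cauchy's estimate gives $|\nu_j(x)|\le2^{j+1}/x$. Also, $\int_0^xe^{-t}t^i\,dt/i!\le\min(1,x)$. Consequently,

$$
\int_0^x|\kappa_k(t)|\,dt\le1+\sum_{j=0}^k2^{j+1}<2^{l+1}.
$$

This bound is uniform in $x$, despite the pole of the Bose function.

For $|\epsilon|\le1/(4l)$, Appendix A proves

$$
\psi_l(z):=\sup_{z'\le z}|D^lg(z')|\le2^lg(z)\left(\frac{|1-f|+\delta}f\right)^l,\qquad f=1+\epsilon z>0. \tag{25}
$$

Here $D$ acts on the argument of $g$, and $\psi_l=0$ beyond the cutoff. Thus $|R_k[g(z+\cdot)]|\le2^{l+1}\psi_l(z)$. Equation (15) now gives, for any OLM state with $|\epsilon|\le1/(4l)$,

$$
\Delta_k\le4^{l+1}\mu_l\|A\|\|B\|. \tag{26}
$$

Inserting Eq. (12), we obtain the uniform spectral theorem. *For $0<1-q\le1/[4(k+1)]$, every equilibrium state of every Hamiltonian satisfies, at every temperature,*

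$$
\Delta_k\le76\left[16e\sqrt{(k+1)(1-q)}\right]^{k+1}\|A\|\|B\|. \tag{27}
$$

For $k=0$, a much smaller constant is available. In this case $\int_0^x|\kappa_0|=(1-e^{-x})/(1+\eta e^{-x})\le1$, and $Dg=f^{s-1}(q-f)$. If $s>1$ and $0\le f'\le f$, then

$$
f'^{\,s-1}|q-f'|\le f^{s-1}|q-f|+f'^{\,s-1}(f-f')\le f^s\left(|q/f-1|+1/s\right).
$$

Equations (10) and (15) therefore give, in equilibrium,

$$
\Delta_0\le2\left(\sqrt{\frac{1-q}q}+\frac{1-q}q\right)\|A\|\|B\|\qquad(1/2<q<1). \tag{28}
$$

## IV. Optimality of the single-temperature formulas

A *rule of order $k$* is any map, linear or not, that estimates the CF from $q$, $T$, $H$, $U$ and the data

$$
\partial_y^j\Lambda(\omega;y)\big|_{y=0}\qquad(0\le j\le k,\ \text{all }\omega).
$$

Every deformed Bose or Fermi kernel defines a rule of order zero. Because $r$ is known, the derivatives of $\Lambda$ and of $W$ carry the same information. Define the least worst-case error by

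$$
\mathcal E_k(q)=\inf_{\text{rules}}\ \sup\ \Big|\sum_\omega J(\omega)e^{-i\omega\tau}-\text{estimate}(\tau)\Big|. \tag{29}
$$

The supremum runs over Hamiltonians, temperatures, equilibrium states, times and operators with $\|A\|,\|B\|\le1$. This section proves three statements.

(a) *For every $k$, there are constants $c_k,C_k>0$ such that, for all sufficiently small $1-q>0$,*

$$
c_k(1-q)^{(k+1)/2}\le\mathcal E_k(q)\le C_k(1-q)^{(k+1)/2}. \tag{30}
$$

(b) *As $q\to1^-$,*

$$
\mathcal E_0(q)=[\gamma_\eta+o(1)]\sqrt{1-q},\qquad
\gamma_-=1,\quad \gamma_+=\max_{x>0}\frac x{1+\cosh x}\approx0.448. \tag{31}
$$

*The undeformed formula (1) attains this asymptotic error.*

(c) *For every $q>1$ and every $k$,*

$$
\mathcal E_k(q)=\frac2{3+\eta}. \tag{32}
$$

### A. Upper bounds

Equation (27) is the upper bound in (a).

For (c), the zero estimate has error at most $1$, which settles $\eta=-1$. For $\eta=+1$, the ratio $g(z_m)/[g(z_n)+g(z_m)]$ lies in $[0,1/2]$ when $\omega\ge0$, and in $[1/2,1]$ when $\omega<0$. Estimate $J$ by $\Lambda/4$ and $3\Lambda/4$, respectively. By Eq. (15), the error is at most $1/2$.

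For (b), put $g_1=Dg$. For each pair,

$$
R_0=R_1+\nu_1(x)\left[g_1(z)+\eta g_1(z-x)\right],
$$

and the bracket equals

$$
\frac{1+\eta e^{-x}}{1+e^{-x}}\left[g_1(z)+g_1(z-x)\right]+\frac{\eta-1}{1+e^{-x}}\left[g_1(z-x)-e^{-x}g_1(z)\right].
$$

The last difference is $-\int_0^xe^{-t}D^2g(z-x+t)\,dt$, whose modulus is at most $x\psi_2(z)$. Using $|\nu_1|\le4/x$ and $|R_1|\le8\psi_2(z)$, we find

$$
|R_0|\le\tfrac12\Gamma_\eta(x)\left(|g_1(z)|+|g_1(z-x)|\right)+16\psi_2(z),
$$

where

$$
\Gamma_\eta(x)=2|\nu_1(x)|\frac{1+\eta e^{-x}}{1+e^{-x}}=
\begin{cases}x/\sinh x,&\eta=-1,\\ x/(1+\cosh x),&\eta=+1.\end{cases} \tag{33}
$$

The supremum of $\Gamma_\eta$ is $\gamma_\eta$. Equations (10), (12), (15) and (25) now give $\Delta_0\le\gamma_\eta\sqrt{\epsilon/q}+O(\epsilon)$, with an absolute constant in the remainder.

### B. Systems with indistinguishable spectral data

All the lower bounds use one finite-dimensional construction. Let $H_0$ have levels $e_i$ with multiplicities $d_i$, for $i=0,\dots,k+1$. Let $c$ be the lowering operator of an independent two-level system. Take

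$$
H=H_0+\omega_0c^\dagger c,\qquad A=c+c^\dagger,\qquad B=\sigma\,(c^\dagger-\eta c), \tag{34}
$$

where $\sigma$ equals a real number $\sigma_i\in[-1,1]$ on the level $e_i$. Then $\|A\|,\|B\|\le1$. Put $x=\beta\omega_0$, $z_i=\beta(U-e_i)$ and

$$
S(y)=\frac1Z\sum_i\sigma_id_i\,g(z_i+y).
$$

Only the frequencies $\pm\omega_0$ occur. Equation (14) gives

$$
W(\pm\omega_0;y)=\pm[S(y)+\eta S(y-x)],\qquad J(\omega_0)=S(-x),\qquad J(-\omega_0)=-\eta S(0).
$$

We impose on the $\sigma_i$ the $k+1$ linear conditions

$$
\partial_y^j\left[S(y)+\eta S(y-x)\right]_{y=0}=0\qquad(0\le j\le k). \tag{35}
$$

The pairs $(A,B)$ and $(A,-B)$ then supply identical data to any rule of order $k$. Their equal-time CFs are $\pm2S(-x)$. Hence

$$
\mathcal E_k(q)\ge2|S(-x)|. \tag{36}
$$

### C. Lower bounds for $q<1$

Fix $T$, and fix $x>0$ with $\nu_l(x)\ne0$. Such an $x$ exists because $\nu$ is not a polynomial. Choose

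$$
L=\left\lceil\frac2{\sqrt\epsilon\,\ln2}\right\rceil,\qquad e_i=iLT\ln2,\qquad d_i=2^{iL}=e^{\beta e_i}.
$$

Take any equilibrium state. Since there are $k+2$ unknowns, Eq. (35) has a solution with $\max_i|\sigma_i|=1$.

The mean energy lies between the extreme eigenvalues, so the numbers $\sqrt\epsilon\,z_i$ are bounded. Every sequence $\epsilon\to0^+$ therefore has a subsequence along which the $\sigma_i$ converge and $\sqrt\epsilon\,z_i\to\zeta_i=\zeta_0-2i$.

Locally uniformly for complex $\zeta$,

$$
e^{-\zeta/\sqrt\epsilon}\,g(\zeta/\sqrt\epsilon)\longrightarrow e^{-\zeta^2/2}.
$$

Moreover, $d_ie^{z_i}$ is independent of $i$. It follows that $S(y)=e^y\varphi_\epsilon(\sqrt\epsilon\,y)$, where $\varphi_\epsilon$ converges locally uniformly, with all derivatives, to

$$
\varphi(\zeta)=\frac{\sum_i\sigma_ie^{-(\zeta_i+\zeta)^2/2}}{(1+e^{-x})\sum_ie^{-\zeta_i^2/2}}. \tag{37}
$$

In this formula the $\sigma_i$ denote their limits.

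Equation (35) says that $\varphi_\epsilon(\zeta)+\eta e^{-x}\varphi_\epsilon(\zeta-x\sqrt\epsilon)$ vanishes at $0$ together with its first $k$ derivatives. Since $1+\eta e^{-x}\ne0$, the same is true of $\varphi$.

On the other hand, $e^{\zeta^2/2}\varphi(\zeta)$ is a nonzero combination of $k+2$ distinct exponentials. By the Vandermonde determinant, its derivatives of orders $0,\dots,k+1$ cannot all vanish at $0$. Therefore $\varphi^{(l)}(0)\ne0$.

Equation (35) also implies $S(-x)=R_k[S]$. Since $D^lS(y)=\epsilon^{l/2}e^y\varphi_\epsilon^{(l)}(\sqrt\epsilon\,y)$, Eqs. (23) and (24) give

$$
\epsilon^{-l/2}S(-x)\longrightarrow(1+\eta e^{-x})\,\nu_l(x)\,\varphi^{(l)}(0)\ne0. \tag{38}
$$

Every sequence has such a subsequence. Equation (36) thus yields $\liminf\epsilon^{-l/2}\mathcal E_k>0$, which proves (a).

For $k=0$, write $\zeta_0=m+1$ and $\zeta_1=m-1$. The condition $\sqrt\epsilon\,\beta\langle U-H\rangle=0$ becomes $\sum_i\zeta_ie^{-\zeta_i^2/2}=0$ in the limit. This is $m=\tanh m$, so $m=0$.

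Then $\varphi(0)=0$ forces $\sigma_0=-\sigma_1=\pm1$, and hence $|\varphi'(0)|=1/(1+e^{-x})$. Equations (36) and (38) give

$$
\liminf_{\epsilon\to0^+}\epsilon^{-1/2}\mathcal E_0\ge\Gamma_\eta(x)\quad\text{for every }x>0.
$$

Taking the supremum over $x$ proves (b).

### D. Lower bound for $q>1$

If all energies are positive, the weights proportional to $E_n^s$ form the equilibrium state at $T=(q-1)U$, because then $f_n=E_n/U$. The shift by $y$ replaces $E_n$ by $E_n-Ty$ in these weights.

Let $P_i$ be the probability that $H_0=e_i$. Equation (35) becomes

$$
\sum_i\sigma_iP_i\,v_j(e_i)=0\quad(0\le j\le k),\qquad
v_j(E)=\frac{E^{s-j}+\eta(E+\omega_0)^{s-j}}{E^s+(E+\omega_0)^s}, \tag{39}
$$

while

$$
S(-x)=\sum_i\sigma_iP_i\,\frac{(e_i+\omega_0)^s}{e_i^s+(e_i+\omega_0)^s}. \tag{40}
$$

Choose $e_i=M^{-i}$ for $i\le k$, where $M>1$, and choose $e_{k+1}=\omega_0^2$. Since $s<0$, as $\omega_0\to\infty$ we have

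$$
v_j(e_i)\to M^{ij}\quad(i\le k),\qquad v_j(e_{k+1})\to\tfrac12(1+\eta)\delta_{j0}.
$$

The limiting matrix $(M^{ij})$ is invertible. For large $\omega_0$, the equations $\sum_{i\le k}\lambda_iv_j(e_i)=v_j(e_{k+1})$ therefore have a unique solution. By Lagrange interpolation,

$$
\lambda_i\longrightarrow\frac{1+\eta}2\prod_{i'\le k,\ i'\ne i}\left(1-M^{i-i'}\right)^{-1}.
$$

As $M\to\infty$, the product tends to $1$ for $i=0$ and to $0$ otherwise.

Fix $0<\alpha<2/(3+\eta)$. Taking first $M$ and then $\omega_0$ large gives $\alpha(1+\sum_i|\lambda_i|)<1$. The vectors $(P_i)$ obtainable from integer multiplicities are dense in the probability simplex. We can thus arrange $P_{k+1}>\alpha$ and $P_i>\alpha|\lambda_i|$ for $i\le k$.

Set $\sigma_{k+1}=\alpha/P_{k+1}$ and $\sigma_i=-\alpha\lambda_i/P_i$. Then $|\sigma_i|\le1$, and Eq. (39) holds exactly. As $\omega_0\to\infty$, the fraction in Eq. (40) tends to $0$ for $i\le k$ and to $1/2$ for $i=k+1$. Hence $2S(-x)\to\alpha$. Equation (36) proves (c).

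## V. Nonextensivity effects for the high-density Bose gas

We consider Babichenko's model at the level of approximation used in Ref. [6]. In a finite periodic box, the Bogoliubov Hamiltonian is, up to a constant,

$$
H=\sum_{\mathbf k\ne0}\left[\xi_{\mathbf k}a_{\mathbf k}^\dagger a_{\mathbf k}+\tfrac12h_{\mathbf k}\left(a_{\mathbf k}^\dagger a_{-\mathbf k}^\dagger+a_{\mathbf k}a_{-\mathbf k}\right)\right]. \tag{41}
$$

Here $h_{\mathbf k}$ is the density times the Fourier transform of the pair potential, and $\xi_{\mathbf k}=\mathbf k^2/2+h_{\mathbf k}$. We assume $\xi_{\mathbf k}>|h_{\mathbf k}|$, write $\omega_{\mathbf k}=(\xi_{\mathbf k}^2-h_{\mathbf k}^2)^{1/2}$, and take $0<q<1$. Only finitely many levels are occupied, so the derivation of Eq. (18) also applies to the unbounded operators $a_{\mathbf k}$.

The equations of motion are linear, and the SDs do not depend on $y$. At $\pm\omega_{\mathbf k}$, their weights are $(1\pm\xi_{\mathbf k}/\omega_{\mathbf k})/2$ for the pair $(a_{\mathbf k},a_{\mathbf k}^\dagger)$, and $\mp h_{\mathbf k}/(2\omega_{\mathbf k})$ for $(a_{-\mathbf k}^\dagger,a_{\mathbf k}^\dagger)$ [6]. Equation (18) gives exactly

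$$
\langle a_{\mathbf k}^\dagger a_{\mathbf k}\rangle=\frac{\xi_{\mathbf k}-\omega_{\mathbf k}}{2\omega_{\mathbf k}}+\frac{\xi_{\mathbf k}}{\omega_{\mathbf k}}N_{\mathbf k},\qquad
\langle a_{\mathbf k}^\dagger a_{-\mathbf k}^\dagger\rangle=-\frac{h_{\mathbf k}}{2\omega_{\mathbf k}}(1+2N_{\mathbf k}), \tag{42}
$$

where

$$
N_{\mathbf k}=\sum_{j\ge1}r(-j\beta\omega_{\mathbf k}).
$$

In equilibrium, Eq. (9) yields, for every volume and temperature,

$$
0\le N_{\mathbf k}\le\frac{K_q}{e^{\beta\omega_{\mathbf k}}-1}. \tag{43}
$$

For $q>1/2$ there is also a nontrivial lower bound. If $y\le0$, Jensen's inequality and Eq. (10) give $r(y)=\langle(1+\epsilon y/f)_+^s\rangle\ge(1+y/s)_+^s$. Therefore

$$
N_{\mathbf k}\ge\sum_{j\ge1}\left(1-\frac{j\beta\omega_{\mathbf k}}s\right)_+^s. \tag{44}
$$

The thermal depletion is $\sum_{\mathbf k}\xi_{\mathbf k}N_{\mathbf k}/\omega_{\mathbf k}$, and the thermal energy is $\sum_{\mathbf k}\omega_{\mathbf k}N_{\mathbf k}$. By Eq. (43), neither can exceed $K_q$ times its Gibbs value. This excludes two low-temperature predictions of Ref. [6] for the equilibrium state.

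First, the leading thermal depletion found there is the Gibbs value multiplied by $1+2(1-q)$. Equation (43) allows at most $1+\frac12(1-q)+O((1-q)^2)$.

Second, the energy found there contains a positive term proportional to $(1-q)T^3$. Such a term would dominate the Gibbs $T^4$ law at low temperature, which Eq. (43) forbids.

Since Eq. (43) holds at every volume, neither conclusion depends on the order of the limits $q\to1$ and $V\to\infty$. The discrepancy arises because the power-law kernel discards terms of the same order in $1-q$ as those it keeps.

## VI. Concluding remarks

Equation (18) supplies the relation needed to close the equations-of-motion and spectral density methods of Ref. [6] at arbitrary $q$. Its only inputs are the SD and the caloric curve.

If only data at one temperature are available, the two sides of $q=1$ differ sharply. Below $q=1$, equilibrium controls the energy fluctuations of every system, and each additional derivative improves the optimal error by a factor of order $\sqrt{1-q}$. Above $q=1$, no finite number of derivatives improves the worst-case error. One must then use the full series (18), or control the moment in Eq. (26) for the system at hand.

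The lower bounds concern the worst case, so particular models may admit smaller errors. The constants in Eq. (27) are not optimized, and the sharp constants for $k\ge1$ and $q<1$ remain undetermined. Finally, our bounds cover the passage from the SD to the CF. The error of a decoupling or polar ansatz used to compute the SD must be estimated separately.

## Appendix A: Derivatives of the statistical weight

We prove Eq. (25). Assume $|\epsilon|\le1/(4l)$, so that $\delta\le1/2$. For $q<1$, we have $s>l$, and $g$ is of class $C^l$ across the cutoff.

Where $f=1+\epsilon z>0$, write $D^jg=\pi_jg$, with $\pi_0=1$. The function $h=e^{-z}g$ satisfies $fh'=(q-f)h$. Differentiating $j$ times gives

$$
f\pi_{j+1}=[1-f-(j+1)\epsilon]\pi_j-j\epsilon\pi_{j-1}.
$$

Put $b=2(|1-f|+\delta)/f$. For $j<l$,

$$
\frac{|1-f-(j+1)\epsilon|}f\le\frac b2,\qquad \frac{j|\epsilon|}f\le\frac{\delta^2}f\le\frac{b^2}4.
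$$

The last inequality follows from $\delta^2f\le\delta^2(1+|1-f|)\le(|1-f|+\delta)^2$. Induction now gives $|\pi_j|\le b^j$ for $j\le l$. Hence

$$
|D^lg|\le2^l\chi(f),\qquad \chi(f)=f^{s-l}(|1-f|+\delta)^l.
$$

It remains to show that $\chi(1+\epsilon z)$ is nondecreasing in $z$. Note that $l/\delta=\delta|p|\le|p|/2$.

For $q<1$, the function $\chi$ clearly increases on $f\ge1$. On $0<f<1$,

$$
\chi'/\chi\ge s-l-l/\delta\ge p-2l-p/2\ge0.
$$

For $q>1$, the variable $f$ decreases with $z$, and $\chi$ clearly decreases on $f\le1$. On $f>1$,

$$
f\chi'/\chi=s-l+\frac{lf}{f-1+\delta}\le s+\frac l\delta<0,
$$

because $s<-|p|$. This proves Eq. (25).

## Appendix B: Moments of the energy fluctuations

We prove Eq. (12). Let $t=pI(f)$ and $v=t/l$. From

$$
I(f)=\int_1^f\frac{u-1}u\,du\ge\frac{(f-1)^2}{2(1+|f-1|)},
$$

we obtain $|1-f|\le\sqrt{2I}+2I$. Since $I=\delta^2v$ and $\delta\le1/2$,

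$$
|1-f|+\delta\le\delta\left(1+\sqrt{2v}+v\right)\le\delta\left(2+\tfrac32v\right)\le4\delta e^{v/4}.
$$

Also, $1/f\le e^{1+I}$ and $(l+1)\epsilon\le1/2$, so $f^{-l-1}\le e^{l+1}e^{t/2}$. The weights in Eq. (3) are $\rho_n/f_n$. Therefore

$$
\mu_l\le e^{l+1}(4\delta)^l\sum_n\rho_ne^{3t_n/4}.
$$

By Eq. (11), the last sum is at most

$$
1+\frac34\int_0^\infty e^{3t/4}\min(1,2e^{-t})\,dt=4\cdot2^{3/4}.
$$

Since $4\cdot2^{3/4}e<19$, Eq. (12) follows.

## References

[1] D. N. Zubarev, Sov. Phys. Usp. **3**, 320 (1960).

[2] O. K. Kalashnikov and E. S. Fradkin, Phys. Status Solidi B **59**, 9 (1973).

[3] R. Kubo, J. Phys. Soc. Jpn. **12**, 570 (1957); P. C. Martin and J. Schwinger, Phys. Rev. **115**, 1342 (1959).

[4] C. Tsallis, J. Stat. Phys. **52**, 479 (1988); C. Tsallis, R. S. Mendes and A. R. Plastino, Physica A **261**, 534 (1998).

[5] A. K. Rajagopal, R. S. Mendes and E. K. Lenzi, Phys. Rev. Lett. **80**, 3907 (1998); E. K. Lenzi, R. S. Mendes and A. K. Rajagopal, arXiv:cond-mat/9904100.

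[6] A. Cavallo, F. Cosenza and L. De Cesare, *Two-time Green's functions and spectral density method in nonextensive quantum statistical mechanics*, arXiv:0710.5695.

[7] S. Martínez, F. Nicolás, F. Pennini and A. Plastino, Physica A **286**, 489 (2000).

[8] T. S. Biró, K. M. Shen and B. W. Zhang, arXiv:1412.2971.

[9] M. Rahaman, T. Bhattacharyya and J. Alam, arXiv:1906.02893.

[10] M. V. S. Bonança, arXiv:0804.0107; P. Talkner, P. Hänggi and M. Morillo, Phys. Rev. E **77**, 051131 (2008).

[11] J. D. Noh, T. Sagawa and J. Yeo, arXiv:2004.03917; C. Schönle, D. Jansen, F. Heidrich-Meisner and L. Vidmar, arXiv:2011.13958.

[12] S. Abe, S. Martínez, F. Pennini and A. Plastino, Phys. Lett. A **281**, 126 (2001).

[13] A. R. Lima and T. J. P. Penna, Phys. Lett. A **256**, 221 (1999).

[14] J. Naudts, arXiv:math-ph/9908025.
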